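\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

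\title[A short proof of generic smoothness]{A short proof of generic smoothness for $G$-valued potentially semi-stable deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Bellovin's theorem that characteristic $0$ potentially semi-stable deformation rings valued in a connected reductive group are generically smooth complete intersections of the expected dimension. The main step is to find an unobstructed point on every component of a moduli space of $(\varphi,N)$-modules. We write Frobenius as a value of a Jacobson--Morozov cocharacter times an element $c$ centralizing $N$, and replace $c$ by a power of itself. All but finitely many powers are unobstructed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ and $E$ be finite extensions of $\Q_p$. Kisin~\cite{kisin} constructed rings parametrizing the potentially semi-stable representations of $\Gal_K$ with a given Galois type and $p$-adic Hodge type, and proved that their generic fibers are equidimensional and generically smooth. His method is to compare them with a moduli space of $(\varphi,N)$-modules, which Hartl and Hellmann~\cite{hh} later showed to be reduced and Cohen--Macaulay.

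Bellovin~\cite{bellovin} replaced $\GL_n$ by an arbitrary connected reductive group $G$ over $E$. The purpose of this paper is to give a simpler proof of her main result, \cite[Theorem 1.1]{bellovin}. For a $p$-adic Hodge type $\bv$ with associated parabolic $P_\bv$, put $d_\bv:=\dim(\Res_{E\otimes K/E}G)/P_\bv$.

\begin{thm}\label{main}
Let $L/K$ be a finite Galois extension, and let $\rho:\Gal_K\to G(E)$ be a continuous homomorphism which is semi-stable over $L$, with Galois type $\tau$ and $p$-adic Hodge type $\bv$. The functor $\Def_\rho^{\square,\tau,\bv}$ of lifts of $\rho$ with these same properties is pro-represented by a complete local noetherian $E$-algebra $R_\rho^{\square,\tau,\bv}$. This ring is reduced, generically smooth, a complete intersection, and equidimensional of dimension $\dim G+d_\bv$.
\end{thm}

For such a ring, \emph{generically smooth} means that a dense open subscheme of the spectrum is regular, and hence geometrically regular over $E$; see \cite[\S1]{bp} on this terminology. As in \cite{bellovin}, we deduce the theorem from a statement about linear algebra data, \cite[Theorem 1.2]{bellovin}. Let $L_0$ be the maximal subfield of $L$ unramified over $\Q_p$, and let $f:=[L_0:\Q_p]$.

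\begin{thm}\label{moduli}
The moduli space $X_{\varphi,N,\tau}$ of framed $G$-valued $(\varphi,N,\Gal_{L/K})$-modules is reduced, locally a complete intersection, and of pure dimension $f\dim G$. The same holds for the moduli space of framed filtered modules of type $\bv$, with dimension $f\dim G+d_\bv$.
\end{thm}

The extension $L/K$ is totally ramified in \cite{bellovin}. Bellovin and Gee~\cite{bg} removed that hypothesis, and our argument has no use for it.

The difficulty in both theorems lies in the scheme of pairs $(g,N)\in H\times\Lie H$ with $\Ad(g)N=qN$, where $H$ is a possibly disconnected reductive group. Counting dimensions over the finitely many nilpotent orbits shows that it is a local complete intersection \cite[Proposition 2.1]{hellmann}, but does not show that it is reduced. For that one follows \cite[Lemma 3.1.5]{kisin} and looks for an unobstructed point on each component of the fiber over each $N$. Bellovin \cite[Proposition 5.2]{bellovin} constructs one from a Levi decomposition of the centralizer of $N$ and a lemma providing a point of finite order on every component of the Levi factor; the case $N=0$ requires a second argument. Bellovin and Gee \cite[Theorem 2.3.6]{bg} merge the two cases, again using associated cocharacters and points of finite order. Booher and Patrikis~\cite{bp} join an arbitrary point to an unobstructed one by a chain of additive and multiplicative groups, using Jordan decompositions, a graded Jacobson--Morozov theorem, and a division into cases. See also \cite[Proposition 2.8]{dhkm} for the corresponding result on Langlands parameters.

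We replace these constructions by Lemma~\ref{powers}. Let $\lambda$ be any Jacobson--Morozov cocharacter for $N$ and write $g=\lambda(\sqrt q)c$, so that $c$ centralizes $N$. Then $(gc^n,N)$ is unobstructed for all but finitely many integers $n$, and for infinitely many $n$ it lies on the same component of the fiber as $(g,N)$. The element $c$ need not be semisimple, have finite order, or commute with $\lambda$. The only fact we use about the centralizer of $N$ is that it has finitely many components.

The factorization $g=\lambda(\sqrt q)c$, and the use of the signs of $\mathfrak{sl}_2$-weights to exclude an eigenvalue, come from \cite{bellovin} and recur in \cite{bg,bp}. The closest earlier argument is Case~2 of \cite[\S3]{bp}, where $c$ is first made semisimple and compatible with $\lambda$, and a power of $c$ is then used to produce a torus along which to move. What we add is that the powers of the original $c$ already suffice.

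Two standard devices shorten the rest of the proof. First, we adjoin Frobenius to the structure group, so that semi-linear operators become points of a disconnected group. Second, we frame a Galois representation and its filtered module simultaneously. This turns Kisin's comparison \cite[\S3.3]{kisin} into an isomorphism of power series rings, from which all the assertions of Theorem~\ref{main} can be read off. Neither integral $p$-adic Hodge theory nor families over affinoids are needed.

We set up the moduli spaces in \S\ref{definitions} and make two first-order computations in \S\ref{deformations}. The key lemma is in \S\ref{cocharacters}, and the theorems are proved in \S\ref{reducedness} and \S\ref{rings}. The appendix states the Tannakian facts we quote. No result of \cite{bellovin,bg,bp,dhkm,kisin} is used in the proofs.

\section{Definitions}\label{definitions}

Write $\Gamma:=\Gal_{L/K}$, and let $\varphi\in\Gal_{L_0/\Q_p}$ be the Frobenius. Unadorned tensor products are over $\Q_p$. Reductive groups other than $G$ may be disconnected. Fiber functors, $\otimes$-filtrations and their types are recalled in the appendix.

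\begin{definition}
Let $A$ be an $E$-algebra. A \emph{$G$-valued $(\varphi,N,\Gamma)$-module} over $A$ is a fiber functor $\eta$ on $\Rep_E(G)$ over $A\otimes L_0$, together with a $\varphi$-semi-linear tensor automorphism $\Phi$, an element $N\in\Lie\underline{\Aut}^\otimes(\eta)$, and a semi-linear action $\tau$ of $\Gamma$ by tensor automorphisms, such that $N\Phi=p\Phi N$ and $\tau$ commutes with $\Phi$ and $N$. A \emph{filtered} module carries in addition a $\otimes$-filtration on
\[ V\mapsto(\eta(V)\otimes_{L_0}L)^\Gamma, \]
which by Galois descent is a fiber functor over $A\otimes K$ compatible with base change in $A$. The \emph{Galois type} is the isomorphism class of $(\eta,\tau)$, and the \emph{$p$-adic Hodge type} is the type of the filtration.
\end{definition}

Fix a fiber functor $\eta$ over $E\otimes L_0$ and put $\eta_A:=A\otimes_E\eta$. For $\delta\in\Gal_{L_0/\Q_p}$, the $\delta$-semi-linear tensor automorphisms of $\eta_A$ are the $A$-points of
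\[ H^\delta:=\Res_{E\otimes L_0/E}\underline{\Isom}^\otimes(\delta^*\eta,\eta). \]
Composition makes $H_\eta:=\coprod_\delta H^\delta$ an affine algebraic group over $E$. By Theorem~\ref{torsors}, its identity component $H^1$ becomes $G^f$ over $\overline E$. Thus $H_\eta$ is reductive of dimension $f\dim G$.

The $(\varphi,N,\Gamma)$-module structures on $\eta_A$ are the triples
\[ (\Phi,N,\tau)\in H_\eta(A)\times(A\otimes_E\Lie H_\eta)\times\Hom(\Gamma,H_\eta(A)) \]
which satisfy
\begin{equation}\label{relations}
\Ad(\Phi)N=p^{-1}N,\qquad \tau(\Gamma)\text{ centralizes }\Phi\text{ and }N,
\end{equation}
together with the open and closed conditions $\Phi\in H^\varphi$ and $\tau(\gamma)\in H^{\gamma|_{L_0}}$. They are represented by an affine $E$-scheme $X_\eta$ of finite type. By Theorem~\ref{flags}, applied to the universal module, the filtered structures of type $\bv$ are represented by a scheme $Y_{\eta,\bv}$, and
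\begin{equation}\label{bundle}
Y_{\eta,\bv}\to X_\eta\quad\text{is smooth of relative dimension }d_\bv.
\end{equation}
When $\eta$ is the forgetful functor, $H_\eta=(\Res_{E\otimes L_0/E}G)\rtimes\Gal_{L_0/\Q_p}$, and $X_\eta=X_{\varphi,N,\tau}$ and $Y_{\eta,\bv}$ are the two spaces of Theorem~\ref{moduli}.

\begin{remark}
The flag variety is formed over $K$, as in \cite[\S5]{bellovin}, because filtrations over $L$ are required to be $\Gamma$-stable. The formula printed in \cite[Theorem 1.2]{bellovin} has $L$ in place of $K$. That is the dimension obtained, by the same proof, if stability is not imposed.
\end{remark}

We need the following input from $p$-adic Hodge theory. Let $\cS$ be the category of finite-dimensional continuous $\Q_p$-representations of $\Gal_K$ which are semi-stable over $L$. Let $\cM$ be the category of weakly admissible filtered $(\varphi,N,\Gamma)$-modules in the usual sense. For a filtered module $M$, write $M_K:=(M\otimes_{L_0}L)^\Gamma$.

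\begin{thm}[{Fontaine \cite[\S\S4--5]{fontaine}, Colmez--Fontaine \cite[Theorem A]{cf}}]\label{fontaine}
\leavevmode
\begin{enumerate}
\item $\cS$ is closed under subquotients, direct sums, duals, and tensor products.
\item $\cM$ is an abelian tensor category with the usual kernels, cokernels, and tensor products, and its morphisms are strict for the filtrations. If the outer terms of a strict short exact sequence of filtered modules lie in $\cM$, so does the middle term.
\item $\D(W):=(\mathbf B_{\mathrm{st}}\otimes W)^{\Gal_L}$ is a $\Q_p$-linear tensor equivalence $\cS\to\cM$.
\end{enumerate}
\end{thm}

Let $\cC$ be the category of artin local $E$-algebras with residue field $E$. For $A\in\cC$, let $\cS_A$ consist of the objects of $\cS$ with an action of $A$ making them $A$-free. Let $\cM_A$ consist of the filtered modules $M$ with an action of $A$ such that $M$ and $\gr M_K$ are $A$-free and $M/\m_AM\in\cM$.

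\begin{prop}\label{coefficients}
The functor $\D$ induces an equivalence $\cS_A\to\cM_A$. It is compatible with $\otimes_A$ and with base change in $\cC$, and it identifies short exact sequences with strict short exact sequences.
\end{prop}

\begin{proof}
Let $M\in\cM_A$. Since $\gr M_K$ is free, the filtration on $M_K$ splits $A$-linearly. A composition series of $A$ therefore exhibits $M$ as a successive strict extension of copies of $M/\m_AM$, so $M\in\cM$.

Now $\D$ identifies objects of $\cS$ with an $A$-action and objects of $\cM$ with an $A$-action. Let $W$ be one of the former. The functors $\D$ and $\gr\D(-)_K$ are exact, so they commute with $-\otimes_AP$ for every finite $A$-module $P$, as one sees from a presentation of $P$. This gives compatibility with base change. Since they are also faithful, flatness over $A$ of any one of $W$, $\D(W)$, and $\gr\D(W)_K$ is equivalent to flatness of the others. This gives the equivalence. Finally, in both categories the tensor product over $A$ is the cokernel of the map $w\otimes a\otimes w'\mapsto aw\otimes w'-w\otimes aw'$, so $\D$ preserves it. The assertion about exact sequences is immediate from Theorem~\ref{fontaine}.
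\end{proof}

A continuous homomorphism $r:\Gal_K\to G(A)$ makes $A\otimes_EV$ into a Galois representation $V_r$ for each $V\in\Rep_E(G)$. We call $r$ \emph{semi-stable over $L$} if every $V_r$ lies in $\cS$; by Theorem~\ref{fontaine}(1), one faithful $V$ is enough. A finite module over $A\otimes L_0$ or $A\otimes K$ which is $A$-free is projective, since these algebras are finite \'etale over $A$. Proposition~\ref{coefficients} therefore shows that $V\mapsto\D(V_r)$ is a $G$-valued filtered module over $A$. We denote it by $\D(r)$, and its two types are by definition those of $r$.

\section{Deformation theory}\label{deformations}

Let $H$ be an affine algebraic group over a field $k$ of characteristic $0$, with Lie algebra $\h$. We begin with the familiar rigidity of representations of a finite group.

\begin{lemma}\label{rigid}
For every homomorphism $\tau_0:\Gamma\to H(k)$, the orbit map $H\to\underline{\Hom}(\Gamma,H)$ given by $h\mapsto h\tau_0h^{-1}$ is smooth.
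\end{lemma}

\begin{proof}
We check the infinitesimal criterion. Let $I$ be a square-zero ideal of a $k$-algebra $A$, and let $\tau:\Gamma\to H(A)$ reduce to $\bar h\tau_0\bar h^{-1}$ with $\bar h\in H(A/I)$. As $H$ is smooth, we can lift $\bar h$ and conjugate, so we may assume $\bar h=1$. Then $\tau(\gamma)=(1+a_\gamma)\tau_0(\gamma)$ with $a_\gamma\in I\otimes_k\h$, and
\[ a_{\gamma\gamma'}=a_\gamma+\Ad(\tau_0(\gamma))a_{\gamma'}. \]
Averaging over $\gamma'$ gives $a_\gamma=b-\Ad(\tau_0(\gamma))b$, where $b$ is the mean of the $a_{\gamma'}$. Hence $1+b$ conjugates $\tau_0$ to $\tau$.
\end{proof}

Fix $q\in k^\times$ which is not a root of unity, and let $X(H)$ be the scheme-theoretic zero fiber of
\[ F:H\times\h\to\h,\qquad F(g,N)=\Ad(g)N-qN. \]
If $(g,N)\in X(H)(k)$, then $\Ad(g)$ preserves $[N,\h]$. We call $(g,N)$ \emph{unobstructed} if $q$ is not an eigenvalue of $\Ad(g)$ on $\h/[N,\h]$.

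\begin{lemma}\label{jacobian}
The morphism $F$ is smooth at every unobstructed point.
\end{lemma}

\begin{proof}
For $x,y\in\h$ and $\varepsilon^2=0$, we have
\[ F\bigl((1+\varepsilon x)g,\,N+\varepsilon y\bigr)=\varepsilon\bigl(q[x,N]+(\Ad(g)-q)y\bigr). \]
So the cokernel of $dF$ is the cokernel of $\Ad(g)-q$ on $\h/[N,\h]$, which vanishes. The source and target of $F$ are smooth, and the lemma follows.
\end{proof}

\section{Jacobson--Morozov cocharacters}\label{cocharacters}

We keep this notation, and assume that $k$ is algebraically closed and $H$ is reductive. The Jacobson--Morozov theorem \cite[VIII, \S11]{bourbaki} says that for every nilpotent $N\in\h$ there is a homomorphism $\theta:\SL_2\to H$ whose differential sends $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to $N$; for $N=0$ it is the trivial one. The cocharacter $\lambda(t):=\theta\left(\begin{smallmatrix}t&0\\0&t^{-1}\end{smallmatrix}\right)$ satisfies $\Ad(\lambda(t))N=t^2N$.

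\begin{lemma}\label{powers}
Let $(g,N)\in X(H)(k)$. There is an element $c\in Z_H(N)(k)$ such that $(gc^n,N)$ is unobstructed for all but finitely many integers $n$.
\end{lemma}

\begin{proof}
In any representation of $H$, the eigenvalues of $N$ form a finite set stable under multiplication by $q$, so $N$ is nilpotent. Choose $\theta$ and $\lambda$ as above, choose $s\in k$ with $s^2=q$, and put $c:=\lambda(s)^{-1}g$. Then $c$ centralizes $N$, and $gc^n=\lambda(s)c^{n+1}$.

Let $Q:=\h/[N,\h]$, and for $i\geq-1$ let $Q_i\subset Q$ be the image of $\ker(\ad N)^{i+1}$. This is an exhaustive increasing filtration with $Q_{-1}=0$. It is preserved by $c$, since $\Ad(c)$ commutes with $\ad N$.

Decompose $\h$ into irreducible representations of $\SL_2$. A summand of highest weight $j$ contributes to $Q$ its lowest weight line, on which $\lambda(t)$ acts by $t^{-j}$. The kernel of $(\ad N)^{i+1}$ on this summand is the whole summand if $j\leq i$, and lies in the image of $\ad N$ if $j>i$. So $Q_i$ is the sum of the lines with $j\leq i$, and $\lambda(t)$ acts on $Q_i/Q_{i-1}$ as the scalar $t^{-i}$.

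It follows that the eigenvalues of $gc^n$ on $Q$ are the numbers $s^{-i}\alpha^{n+1}$, where $i\geq0$ and $\alpha$ is an eigenvalue of $c$ on $Q_i/Q_{i-1}$. Such a number equals $q$ exactly when
\[ \alpha^{n+1}=s^{i+2}. \]
For each of the finitely many pairs $(i,\alpha)$, this holds for at most one $n$. Indeed, two solutions would make $\alpha$ a root of unity. Then $s^{i+2}$ would be one, and since $i+2>0$, so would $q$.
\end{proof}

\section{Reducedness of $X_{\varphi,N,\tau}$}\label{reducedness}

\begin{prop}\label{pairs}
For $H$ and $k$ as in \S\ref{cocharacters}, the scheme $X(H)$ is reduced, locally a complete intersection, and of pure dimension $\dim H$.
\end{prop}

\begin{proof}
Let $U\subset X(H)$ be the open locus where $F$ is smooth. It is smooth of pure dimension $\dim H$. Given $(g,N)\in X(H)(k)$, take $c$ as in Lemma~\ref{powers}. The irreducible subset $gZ_H(N)^\circ\times\{N\}$ of $X(H)$ contains $(gc^n,N)$ whenever $n$ is divisible by the number of components of $Z_H(N)$. By Lemmas~\ref{powers} and~\ref{jacobian}, it meets $U$. Thus $(g,N)$ lies in the closure of $U$, and $U$ is dense.

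In particular $X(H)$ has pure dimension $\dim H$. It is defined by $\dim H$ equations in a smooth scheme of dimension $2\dim H$, so it is a local complete intersection. It is then Cohen--Macaulay and has no embedded points \cite[Theorems 17.3 and 21.3]{matsumura}. Since it is reduced on $U$, it is reduced.
\end{proof}

Theorem~\ref{moduli} is the case of the next result in which $\eta$ is the forgetful functor.

\begin{prop}\label{triples}
For every fiber functor $\eta$ over $E\otimes L_0$, the schemes $X_\eta$ and $Y_{\eta,\bv}$ are reduced local complete intersections, of pure dimensions $f\dim G$ and $f\dim G+d_\bv$ respectively.
\end{prop}

\begin{proof}
By \eqref{bundle} it is enough to treat $X_\eta$, and we may extend scalars to $k=\overline E$. Put $H:=(H_\eta)_k$ and $q:=p^{-1}$. Then $(X_\eta)_k$ is open and closed in the scheme $X'$ of all triples satisfying \eqref{relations}, so it is enough to treat $X'$.

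The projection $X'\to\underline{\Hom}(\Gamma,H)$ is equivariant for conjugation by $H$. Its fiber over a $k$-point $\tau_0$ is $X(Z)$, where $Z$ is the centralizer of $\tau_0(\Gamma)$ in $H$. The group $Z$ is reductive: in characteristic $0$, the fixed points of a finite group of automorphisms of a connected reductive group form a reductive group \cite[Theorem 2.1]{py}. By equivariance, the action map
\[ H\times X(Z)\to X' \]
is a base change of the orbit map in Lemma~\ref{rigid}, so it is smooth of relative dimension $\dim Z$. By Proposition~\ref{pairs}, its source is a reduced local complete intersection of pure dimension $\dim H+\dim Z$. As $\tau_0$ varies, the images form an open cover of $X'$. Being reduced and being a local complete intersection are local for the smooth topology, so $X'$ has both properties, and it has pure dimension $\dim H=f\dim G$.
\end{proof}

\section{Galois deformation rings}\label{rings}

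Let $\rho$ be as in Theorem~\ref{main}. For $A\in\cC$, let $\Def(A)$ be the set of continuous lifts $r:\Gal_K\to G(A)$ of $\rho$ which are semi-stable over $L$. We will see that the conditions on the types are automatic. Representability follows from the usual argument of Ramakrishna~\cite{ramakrishna}.

\begin{lemma}\label{representable}
$\Def$ is a functor on $\cC$, pro-represented by a complete local noetherian $E$-algebra $R$.
\end{lemma}

\begin{proof}
Given $A\to A'$ and $r\in\Def(A)$, the representation $A'\otimes_AV_r$ is a quotient of a finite sum of copies of $V_r$, so it lies in $\cS$. Thus $\Def$ is a functor. A continuous lift $r$ over $A'\times_AA''$ is the same as a compatible pair $(r',r'')$ of continuous lifts, and $V_r\subset V_{r'}\oplus V_{r''}$. Hence $\Def$ preserves fiber products. Its tangent space is contained in the space of continuous cocycles $Z^1(\Gal_K,\Lie G)$, which is finite-dimensional by the finiteness of local Galois cohomology. Schlessinger's criterion \cite[Theorem 2.11]{schlessinger} now applies.
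\end{proof}

Let $\eta$ be the fiber functor underlying $\D(\rho)$, and put $H:=H_\eta$ and $Y:=Y_{\eta,\bv}$. Then $\D(\rho)$ is a point $y\in Y(E)$. Write $\widehat Y(A)$ for the set of $A$-points lifting $y$, and $\widehat G(A)$ and $\widehat H(A)$ for the groups of $A$-points lifting the identity.

\begin{prop}\label{compare}
We have $\Def=\Def_\rho^{\square,\tau,\bv}$. With $d:=\dim G$, there is an isomorphism of $E$-algebras
\[ R[[x_1,\dots,x_{fd}]]\cong\widehat{\mathcal O}_{Y,y}[[t_1,\dots,t_d]]. \]
\end{prop}

\begin{proof}
Let $T(A)$ be the set of triples $(r,z,\iota)$, where $r\in\Def(A)$, $z\in\widehat Y(A)$, and $\iota:\D(r)\to z$ is an isomorphism of $G$-valued filtered modules which is the identity modulo $\m_A$. By Proposition~\ref{coefficients}, $T$ is a functor on $\cC$. We compute the fibers of its two projections.

Fix $r$. Giving $(z,\iota)$ is the same as giving an isomorphism from the fiber functor underlying $\D(r)$ to $\eta_A$ which lifts the identity. Indeed, $z$ is then determined by transport of structure, and its filtration has type $\bv$ because the type is computed at geometric points. By Theorem~\ref{torsors} such isomorphisms exist, and $\widehat H(A)$ permutes them simply transitively. Moreover, Lemma~\ref{rigid} shows that the action of $\Gamma$ on $z$ is $\widehat H(A)$-conjugate to the constant lift of its action on $y$. So $r$ has both types of $\rho$, which proves the first assertion.

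Now fix $z$. For every $V$, the filtered module $z(V)$ reduces to $\D(V_\rho)$, so it lies in $\cM_A$. By Proposition~\ref{coefficients} we can write $z\cong\D\circ\xi$ for an exact $E$-linear tensor functor $\xi:\Rep_E(G)\to\cS_A$, whose reduction is identified with $V\mapsto V_\rho$. Since $\D$ is fully faithful, giving $(r,\iota)$ is the same as giving $r$ and a Galois-equivariant tensor isomorphism $V_r\cong\xi(V)$ lifting this identification. This in turn is the same as giving just an isomorphism of fiber functors $A\otimes_EV\cong\xi(V)$ lifting the identification. Indeed, such an isomorphism transports the Galois action to a homomorphism $r$ into the tensor automorphisms of the forgetful functor, that is, into $G(A)$. This $r$ is continuous, as one checks on a faithful representation, and it is semi-stable over $L$. By Theorem~\ref{torsors} these isomorphisms exist, and $\widehat G(A)$ permutes them simply transitively.

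Both actions are functorial in $A$. As $H$ is smooth, $\widehat H(R/\m_R^{n+1})\to\widehat H(R/\m_R^n)$ is surjective, so the universal points of $\Def(R/\m_R^n)$ can be lifted to $T$ compatibly in $n$. This gives a section of $T\to\Def$, and hence $T\cong\Def\times\widehat H$. In the same way $T\cong\widehat Y\times\widehat G$. The functors $\widehat H$ and $\widehat G$ are pro-represented by power series rings in $fd$ and $d$ variables, so both rings in the statement pro-represent $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{representable} and Proposition~\ref{compare}, $R_\rho^{\square,\tau,\bv}$ exists and equals $R$. By Proposition~\ref{triples} and the excellence of $Y$, the ring $\widehat{\mathcal O}_{Y,y}$ is a reduced complete intersection of dimension $fd+d_\bv$. So $R[[x_1,\dots,x_{fd}]]$ is a reduced complete intersection of dimension $fd+d_\bv+d$.

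The ring $R$ is a subring of this ring, so it is reduced. It is also its quotient by the regular sequence $x_1,\dots,x_{fd}$, so it is a complete intersection of dimension $d+d_\bv$. In particular it is Cohen--Macaulay, hence equidimensional. Finally, the regular locus of $\Spec R$ is open because $R$ is complete, and it contains every generic point because $R$ is reduced.
\end{proof}

\appendix

\section{Tannakian formalism}

A \emph{fiber functor} over an $E$-algebra $B$ is an exact faithful $E$-linear tensor functor from $\Rep_E(G)$ to finite projective $B$-modules. The forgetful functor is $V\mapsto B\otimes_EV$.

\begin{thm}[{\cite[Proposition 2.8 and Theorem 3.2]{dm}}]\label{torsors}
The tensor automorphisms of the forgetful functor form the group scheme $G_B$, and every fiber functor is \'etale-locally isomorphic to the forgetful one. For any two fiber functors, $\underline{\Isom}^\otimes(\eta,\eta')$ is a smooth affine $B$-scheme. In particular, isomorphisms lift modulo nilpotent ideals.
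\end{thm}

The reference gives local triviality for the fpqc topology; the form above follows because $G$ is smooth. Evaluating on dual numbers identifies $\Lie\underline{\Aut}^\otimes(\eta)$ with the natural endomorphisms $N$ of $\eta$ which act on tensor products by the Leibniz rule.

A \emph{$\otimes$-filtration} on $\eta$ consists of finite, separated, exhaustive, decreasing filtrations of the modules $\eta(V)$ by direct summands, functorial in $V$ and compatible with tensor products and the unit, such that $\gr\eta$ is exact. Such a filtration is locally split by a cocharacter of $\underline{\Aut}^\otimes(\eta)$. Its stabilizer is the parabolic defined by that cocharacter, and any two splittings are conjugate under the stabilizer \cite[IV, 2.2.5 and 2.4]{saavedra}.

If $B=A\otimes K$, a $\otimes$-filtration thus determines at each geometric point of $\Spec A$ a conjugacy class of cocharacters of $\Res_{E\otimes K/E}G$, called its \emph{type}. A $p$-adic Hodge type $\bv$ is such a class which is defined over $E$, and $P_\bv$ is the parabolic defined by a representative over $\overline E$. Cocharacters of a reductive group scheme are \'etale-locally conjugate to constant ones, so the results just quoted take the following standard form; see also \cite{cornut,ziegler}.

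\begin{thm}\label{flags}
Let $A$ be an $E$-algebra and let $\eta$ be a fiber functor over $A\otimes K$. The functor on $A$-algebras of $\otimes$-filtrations of type $\bv$ on $\eta$ is represented by a smooth projective $A$-scheme, whose geometric fibers are isomorphic to $(\Res_{E\otimes K/E}G)/P_\bv$.
\end{thm}

\end{document}
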